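\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Monotone manifolds with extremal surfaces]{On the construction of monotone
symplectic manifolds with extremal fixed surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed monotone symplectic manifold with a Hamiltonian circle
action whose minimum is a surface. Lindsay and Panov proved that this surface is a
sphere when $\dim M=6$. We show that this fails in high dimensions. In every
sufficiently large even dimension, and for every $g\geq 2$, we construct a monotone
manifold with a semi-free Hamiltonian circle action whose minimum is a surface of
genus $g$. We also construct monotone manifolds with Hamiltonian actions of tori of
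any rank, all of whose extremal fixed components are surfaces of genus $g$.
Consequently, monotone Hamiltonian manifolds with two-dimensional extrema form an
unbounded family in a fixed dimension.
\end{abstract}
\maketitle

\section{introduction}

Suppose that a nontrivial torus $T$ acts effectively on a closed connected symplectic
manifold $(M,\omega)$, with moment map $\phi$. We are interested in the case where $M$
is the symplectic analogue of a Fano variety. Fano varieties are simply connected, have
Todd genus $1$, and fall into finitely many families in each dimension (see
\cite{KMM}). One would like to know how much of this is forced on $M$ by the action.
We use the following terms.

\begin{definition}
The manifold $(M,\omega)$ is \textbf{monotone} if $c_1(M,\omega)=[\omega]$ in
$H^2(M;\mathbb R)$.
\end{definition}

\begin{definition}
An \textbf{extremal component} is the preimage of a vertex of the polytope $\phi(M)$.
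For a circle action these are the minimum and the maximum. An extremal component of
dimension $2$ is an \textbf{extremal surface}.
\end{definition}

Recall that an extremal component $Z$ is a connected component of the fixed point set,
and that it is the minimum for a suitable circle in $T$. The manifolds $M$ and $Z$ have
isomorphic fundamental groups (\cite{L}) and equal Todd genera (\cite{F}). So the
extremal components decide whether $M$ has the first two properties of Fano varieties
mentioned above.

Fine and Panov conjectured in \cite{FP2} that a monotone $6$-manifold with a nontrivial
Hamiltonian circle action is diffeomorphic to a Fano threefold. This led to the
following results of Lindsay--Panov and of Sabatini--Sepe.

\begin{theorem}\label{known}
Let $(M,\omega)$ be as above and monotone. Suppose that $\dim M=6$ \textup{(\cite{LP})},
or that $\dim M=2\dim T+2$ \textup{(\cite{SS})}. Then $M$ is simply connected and has
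Todd genus $1$. In particular, every extremal surface is a sphere.
\end{theorem}

\begin{remark}
The hard case in \cite{LP} is to exclude a minimum which is a surface of positive
genus. This is done with Seiberg--Witten theory on the $4$-dimensional reduced spaces,
a tool which is not available for circle actions in higher dimensions.
\end{remark}

\begin{remark}
Monotone manifolds need not be simply connected. The twistor spaces of closed oriented
hyperbolic manifolds of even dimension at least $6$ are examples (\cite{R},
\cite{FP1}), and their products with $S^2$ carry Hamiltonian circle actions. But their
fundamental groups are not surface groups, so no action on them has an extremal
surface.
\end{remark}

\begin{remark}
Konstantis, Sabatini and Zoller prove finiteness and boundedness results for monotone
Hamiltonian GKM$_3$ spaces in \cite{KSZ}, and raise questions about general actions
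with isolated fixed points.
\end{remark}

This leaves the question whether an extremal surface of a monotone manifold has to be
a sphere in every dimension. We answer it in the negative.

Our manifolds are bundles over surfaces, with toric fibers. We first build a bundle on
which the first Chern class of the \emph{vertical} tangent bundle contains an invariant
symplectic form. This has no algebraic counterpart, since the relative anticanonical
bundle of a smooth family over a projective curve is never ample (\cite{KMM}). The form
is glued from ``local pieces'', one over each handle of the base. Each piece adds a
small Poisson bracket to the curvature of the bundle, and the fiber is chosen so that
brackets of invariant functions suffice to make the curvature positive. We then take a
fiber product of many copies. This multiplies the lower bound for the curvature, while
the negative Chern class of the base stays the same.

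Several of these ingredients are familiar. Coupling forms and their curvature are
treated in \cite{GLS} and \cite{P}. Trading curvature for handles by means of
commutators appears in \cite{E} and \cite{KM}, and our use of brackets is an
infinitesimal, equivariant substitute for Banyaga's perfectness theorem \cite{B}. The
positivity comes from the fact that the special point of a monotone moment polytope
need not be its barycenter, which is exploited in \cite{EP}. Passing to high fiber
powers is a device from algebraic geometry (\cite{V}).

We can now state our main theorem.

\begin{theorem}\label{main}
For every $r\geq 1$ there is an integer $n_r$ with the following property. For all
$n\geq n_r$ and all $g\geq 2$, there is a closed connected monotone symplectic manifold
of dimension $2n$ which admits
\begin{enumerate}
\item a semi-free Hamiltonian circle action whose minimum is a surface of genus $g$,
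and
\item an effective Hamiltonian action of an $r$-dimensional torus, all of whose
extremal components are surfaces of genus $g$.
\end{enumerate}
\end{theorem}

Here semi-free means that every stabilizer is trivial or the whole circle. Taking
$r=1$, we see that all three properties of Fano varieties fail, even when both extrema
are surfaces.

\begin{corollary}\label{cor}
Let $n\geq n_1$. For each $g\geq 2$ there is a closed monotone $2n$-manifold with a
Hamiltonian circle action whose minimum and maximum are surfaces, whose fundamental
group is that of a surface of genus $g$, and whose Todd genus is $1-g$. None of these
manifolds is homotopy equivalent to a Fano variety. They lie in distinct complex
cobordism classes, and their Betti numbers and volumes are unbounded.
\end{corollary}

The theorem has three limitations. The number $n_r$ given by the proof is large, and we
do not estimate it. We do not decide the case $g=1$. Finally, our actions also have
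fixed components of large dimension, so they say nothing about the questions on
isolated fixed points in \cite{KSZ}.

\section{Construction of local pieces over a handle}

We write $S^1=\mathbb R/\mathbb Z$. On a symplectic manifold $(F,\omega_F)$, the vector
field $X_f$ of a function $f$ is defined by $\iota_{X_f}\omega_F=-df$, and
$\{f,f'\}=df'(X_f)$. If $\omega_F=\sum dx_i\wedge d\theta_i$, then
$X_{x_i}=\partial/\partial\theta_i$ and
\begin{equation}\label{poisson}
\{f,f'\}=\sum_i\left(\frac{\partial f}{\partial x_i}\frac{\partial f'}{\partial\theta_i}
-\frac{\partial f}{\partial\theta_i}\frac{\partial f'}{\partial x_i}\right).
\end{equation}

Let $\pi:E\to\Sigma$ be a fiber bundle over an oriented surface, with vertical tangent
bundle $V$. Let $\tau$ be a closed $2$-form on $E$ which is nondegenerate on $V$. Then
$TE=V\oplus V^{\perp}$, where $V^\perp$ is the $\tau$-orthogonal complement, and $d\pi$
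identifies $V^\perp$ with $\pi^*T\Sigma$. The restriction of $\tau$ to $V^\perp$ is
thus a section $R(\tau)$ of $\pi^*\Lambda^2T^*\Sigma$. We call it the
\textbf{curvature} of $\tau$. Inequalities between such sections are understood
pointwise on $E$, using the orientation of $\Sigma$. For a $2$-form $\sigma$ on
$\Sigma$ we have
\begin{equation}\label{shift}
R(\tau+\pi^*\sigma)=R(\tau)+\sigma .
\end{equation}

\begin{lemma}\label{positive}
If $R(\tau)>0$, then $\tau$ is symplectic and
$c_1(E,\tau)=c_1(V)+\pi^*c_1(T\Sigma)$.
\end{lemma}

\begin{proof}
The form $\tau$ is nondegenerate on both summands of $TE=V\oplus V^\perp$. The
orientation it gives to the plane bundle $V^\perp\cong\pi^*T\Sigma$ is that of
$\Sigma$.
\end{proof}

In a trivialization, the curvature is given by the following standard formula.

\begin{lemma}\label{curv}
Let $U$ be an oriented surface, let $\alpha_i$ be finitely many $1$-forms on $U$, and
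let $f_i$ be functions on $F$. On $U\times F$, put $A=\sum f_i\alpha_i$ and
$\tau=\omega_F+dA$. Then
\[
R(\tau)=\sum_i f_i\,d\alpha_i-\sum_{i<j}\{f_i,f_j\}\,\alpha_i\wedge\alpha_j .
\]
If a torus acts on $F$ with moment map $\mu$ and preserves each $f_i$, then its action
on $U\times F$ preserves $\tau$ and has moment map $\mu$.
\end{lemma}

\begin{proof}
In local coordinates $(y_1,y_2)$ on $U$, write $A=A_1dy_1+A_2dy_2$. Then
\[
\tau=\omega_F+d_FA_1\wedge dy_1+d_FA_2\wedge dy_2
+(\partial_1A_2-\partial_2A_1)\,dy_1\wedge dy_2 .
\]
The vectors $v_i=\partial_i-X_{A_i}$ are $\tau$-orthogonal to the fibers. Hence
\[
\tau(v_1,v_2)=\tau(v_1,\partial_2)=\partial_1A_2-\partial_2A_1-\{A_1,A_2\},
\]
which is the first claim. If $X$ is a generating vector field of the action, then
$\iota_XA=0$ and $\mathcal L_XA=0$. So $\iota_XdA=0$, which gives the second claim.
\end{proof}

Let $W$ be a compact oriented surface of genus one with one boundary circle. We call it
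a handle. Let $W'\subset W$ be the smaller compact handle obtained by removing a collar
of the boundary. Fix closed $1$-forms $\alpha,\beta$, supported in the interior of $W'$,
with $\int_W\alpha\wedge\beta=1$. For instance, take Poincar\'e duals of two circles
which meet once. Fix an area form $\sigma_0$ on $W$. Since $H^2(W;\mathbb R)=0$, there
are $1$-forms $\lambda,\nu$ on $W$ with
\[
d\lambda=\sigma_0,\qquad d\nu=\alpha\wedge\beta .
\]

\begin{lemma}\label{piece}
Let $F$ be closed. Let $\Psi,a,b$ be functions on $F$ with $\Psi>0$, and put
$h=\{a,b\}$. For all sufficiently small $\delta>0$, the form
\begin{equation}\label{local}
\omega_F+d\Big(\delta\,(\Psi\lambda-h\nu)+\sqrt\delta\,(b\alpha+a\beta)\Big)
\end{equation}
on $W\times F$ has positive curvature.
\end{lemma}

\begin{proof}
By Lemma~\ref{curv} and $d\alpha=d\beta=0$, the curvature is
\[
\delta\Psi\sigma_0-\delta h\,\alpha\wedge\beta-\delta\{b,a\}\,\alpha\wedge\beta
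+\delta^{3/2}R_1+\delta^2R_2 ,
\]
where $R_1$ and $R_2$ do not depend on $\delta$. The second and third terms cancel.
Since $W\times F$ is compact and $\Psi\sigma_0>0$, the first term dominates the last
two when $\delta$ is small.
\end{proof}

The manifolds $W'\times F$ with the forms (\ref{local}) are our ``local pieces''.

\section{Requirements for the global construction}

Let $(F,\omega_F)$ be a closed symplectic toric $2N$-manifold, with moment map
$x=(x_1,\dots,x_N)$ and moment polytope $\Delta=\bigcap_k\{\ell_k\geq 0\}$. Here the
$\ell_k$ are the affine functions with primitive integral linear parts which define the
facets. Suppose that there is a point $x^0$ with $\ell_k(x^0)=1$ for all $k$. Then $F$
is monotone, since $[\omega_F]$ and $c_1(F)$ are both Poincar\'e dual to the sum of the
preimages of the facets.

For $\eta\in\mathbb Z^N$, the function
\[
H=\langle\eta,x-x^0\rangle
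\]
generates a circle action on $F$. Let $Q\to\Sigma$ be a principal circle bundle over a
closed connected oriented surface. Let $\vartheta$ be a connection form on $Q$, with
integral $1$ over each fiber. We regard $d\vartheta$ as a form on $\Sigma$. Put
$E=Q\times_{S^1}F$. The closed form $\omega_F+d(H\vartheta)$ on $Q\times F$ is basic for
the antidiagonal action. So it descends to a closed form $\tau_0$ on $E$, which
restricts to $\omega_F$ on each fiber.

\begin{lemma}\label{chern}
We have $[\tau_0]=c_1(V)$ in $H^2(E;\mathbb R)$.
\end{lemma}

\begin{proof}
The two classes agree on a fiber. Since $F$ is simply connected, their difference is
pulled back from $\Sigma$. It is therefore enough to compare them on one section.

Let $v$ be a vertex of $\Delta$, regarded also as a fixed point in $F$, and let
$\Sigma_v\subset E$ be the section it defines. Number the facets so that
$\ell_1,\dots,\ell_N$ vanish at $v$. Then $H=H(v)+\sum_{i\leq N}m_i\ell_i$, where the
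$m_i$ are the weights of the circle at $v$. Evaluating at $x^0$ gives
$H(v)=-\sum m_i$.

The line bundle associated to $Q$ by the weight $m$ has first Chern class
$-m[d\vartheta]$. Hence
\[
\int_{\Sigma_v}c_1(V)=-\sum_i m_i\int_\Sigma d\vartheta
=H(v)\int_\Sigma d\vartheta=\int_{\Sigma_v}\tau_0 .\qedhere
\]
\end{proof}

By Lemma~\ref{curv}, $R(\tau_0)=H\,d\vartheta$. This is not positive, because $H$
vanishes at $x^0$. To turn $E$ into the manifolds of Theorem~\ref{main}, we have to
meet three requirements.

$\mathbf{1.}$ We need a subtorus $T$ which contains actions on $F$ with isolated
extrema. We also need $T$-invariant functions $a_j,b_j$ with $H+\sum\{a_j,b_j\}>0$.
These demands compete with each other. Brackets of invariant functions vanish at an
isolated fixed point of $T$, so $H$ must already be positive there.

$\mathbf{2.}$ The local pieces must be glued into a $T$-invariant form on $E$ which has
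positive curvature and is cohomologous to $\tau_0$.

$\mathbf{3.}$ By Lemma~\ref{positive}, the class of this form differs from $c_1(E)$ by
the Chern class of the base, which is negative. We need enough curvature to absorb the
difference.

We deal with these in Sections 4, 5 and 6 respectively.

\section{The blow up of $\mathbb CP^N$ and its invariant functions}

Fix $r\geq 1$, and put
\[
p=r+1\geq 2,\qquad N=20p .
\]
On $\mathbb C^{N+2}$ we use coordinates $z_1,\dots,z_N,z_+,z_-$. We write
$z_k=\sqrt{x_k}\,e^{2\pi i\theta_k}$ and take the symplectic form
$\sum_k dx_k\wedge d\theta_k$. Put
\[
u=x_1+\dots+x_N-N,\qquad t=x_1+\dots+x_p .
\]
Let a $2$-torus act by
\begin{equation}\label{gauge}
(\kappa,\mu)\cdot z=(\kappa z_1,\dots,\kappa z_N,\ \kappa^{-1}\mu z_+,\ \mu z_-),
\qquad |\kappa|=|\mu|=1 .
\end{equation}
The set $\{x_+=1+u,\ x_-=1-u\}$ is a level set of its moment map. On this set
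$(z_1,\dots,z_N)\neq 0$ and $(z_+,z_-)\neq 0$, so the action there is free. Let
$(F,\omega_F)$ be the quotient. It is $\mathbb CP^N$ blown up at a point. It is toric,
with moment map $(x_1,\dots,x_N)$ and polytope
\[
\Delta=\{x_1\geq 0,\ \dots,\ x_N\geq 0,\ 1+u\geq 0,\ 1-u\geq 0\}.
\]
All the defining functions are equal to $1$ at $x^0=(1,\dots,1)$, so Section 3 applies.

Let $T$ be the $p$-torus which rotates $z_1,\dots,z_p$. Let $T'\subset T$ be the
$r$-torus on which the product of the $p$ coordinates is $1$. Both act effectively. For
$i\leq p$, let $v_i\in F$ be the unique point with $x_i=N+1$. It lies over a vertex of
$\Delta$.

\begin{lemma}\label{actions}
\textup{(1)} The circle with moment map $-x_1$ acts semi-freely on $F$, and its minimum
is the point $v_1$.

\textup{(2)} The extremal components of the $T'$ action on $F$ are the points
$v_1,\dots,v_p$.
\end{lemma}

\begin{proof}
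(1) We have $x_1\leq N+u\leq N+1$, with $x_1=N+1$ only at $v_1$. The points with
$z_1=0$ are fixed. So are the two points with $z_2=\dots=z_N=0$ and $z_+z_-=0$.
Consider any other point, and suppose that rotating $z_1$ by $\zeta$ has the same effect
there as $(\kappa,\mu)$ in (\ref{gauge}). Then $\zeta=\kappa$. If $z_j\neq 0$ for some
$2\leq j\leq N$, then $\kappa=1$. Otherwise $z_+z_-\neq 0$, so $\mu=1$ and again
$\kappa=1$.

(2) The moment image for $T$ is the simplex in $\mathbb R^p$ with vertices $0$ and
$(N+1)e_i$. The moment map for $T'$ is obtained by projecting to
$\mathbb R^p/\mathbb R(1,\dots,1)$. There $0$ is the average of the images of the
points $(N+1)e_i$, so these images are the vertices. A point over the $i$-th vertex
satisfies $x_i-x_j=N+1$ for all $j\leq p$ with $j\neq i$. So it is $v_i$.
\end{proof}

Now we choose
\[
H=6p\,u+t-p=\sum_{j\leq p}(6p+1)(x_j-1)+\sum_{j>p}6p\,(x_j-1).
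\]
This function has the form considered in Section 3. Its circle does not lie in $T$, but
commutes with $T$.

\begin{lemma}\label{brackets}
There are smooth $T$-invariant functions $a_j,b_j$ on $F$, for $p<j\leq N$, such that
each $h_j=\{a_j,b_j\}$ is a polynomial in $x_1,\dots,x_N$, and
\[
\Psi=H+\sum_{j>p}h_j\geq \tfrac15 .
\]
\end{lemma}

\begin{proof}
Let $\chi(u)=(1-u^2)(3-u)$. The monomial $z_jz_+\bar z_-$ is invariant under
(\ref{gauge}), and for $j>p$ it is invariant under $T$. Since $3-u\geq 2$ on $F$, the
formula
\[
a_j+ib_j=\sqrt{\frac{3-u}{20\pi}}\;z_jz_+\bar z_-
\]
defines smooth, real, $T$-invariant functions $a_j,b_j$ on $F$.

Over the interior of $\Delta$, each point of $F$ has a unique representative with $z_+$
and $z_-$ real and positive. In the resulting coordinates,
$\omega_F=\sum_{k\leq N}dx_k\wedge d\theta_k$ and
\[
a_j+ib_j=\rho_j(x)\,e^{2\pi i\theta_j},\qquad \rho_j^2=\frac{x_j\chi(u)}{20\pi}.
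\]
By (\ref{poisson}),
\[
h_j=\pi\,\frac{\partial(\rho_j^2)}{\partial x_j}=\frac{\chi(u)+x_j\chi'(u)}{20}.
\]
By continuity this holds on all of $F$.

We have $\sum_{j>p}x_j=N+u-t$ and $N=20p$. Therefore
\[
\sum_{j>p}h_j=p\,(\chi+\chi')+\frac{-p\chi+(u-t)\chi'}{20}.
\]
Since $\chi=3-u-3u^2+u^3$ and $\chi'=-1-6u+3u^2$, we have $\chi+\chi'=2-7u+u^3$. Adding
$H$ gives
\[
\Psi=p\,(1-u+u^3)+t+\frac{-p\chi+(u-t)\chi'}{20}.
\]
For $-1\leq u\leq 1$ we have $u-u^3\leq\frac{2}{3\sqrt3}<\frac12$, $\ \chi\leq 4$, and
$|\chi'|\leq 8$. Since $t\geq 0$ and $p\geq 2$, it follows that
\[
\Psi\geq\frac p2+t-\frac{4p+8+8t}{20}=\frac{3p-4}{10}+\frac{3t}{5}\geq\frac15 .\qedhere
\]
\end{proof}

\section{Gluing the local pieces together}

We keep $F$, $T$, $H$, $a_j$, $b_j$, $h_j$ and $\Psi$ from Section 4. The functions
$x_i$ are invariant under the circle generated by $H$. So they, and the $h_j$, are well
defined on any bundle $E=Q\times_{S^1}F$ as in Section 3. The torus $T$ acts on $E$
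along the fibers.

\begin{lemma}\label{glue}
There are a closed connected oriented surface $\Sigma$ of genus at least $2$, a circle
bundle $Q\to\Sigma$, and a closed $2$-form $\tau$ on $E=Q\times_{S^1}F$, such that
\begin{enumerate}
\item near each fiber, $\tau$ has the form in Lemma~\ref{curv}, with $T$-invariant
functions $f_i$;
\item $[\tau]=c_1(V)$;
\item $R(\tau)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=N-p$. In Section 2, choose $\sigma_0$ with total area $1/(2J)$. Choose a
positive integer $D$ so large that Lemma~\ref{piece} holds with $\delta=1/D$ for each of
the $J$ triples $(\Psi,a_j,b_j)$.

For each $j$ with $p<j\leq N$, take $D$ copies of $W$, and call them the handles of
type $j$. Attach all $JD$ handles to a sphere with $JD$ holes. This gives a closed
oriented surface $\Sigma$ of genus $JD$. Let $C\subset\Sigma$ be the complement of all
the smaller handles $W'$. It is open and connected. We will use twice that a compactly
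supported $2$-form on $C$ with integral $0$ is the differential of a compactly supported
$1$-form on $C$.

The forms $\delta\sigma_0$ on the handles have total area $1/2$. So they extend to an
area form $\sigma$ on $\Sigma$ with total area $1$.

Take a circle bundle $Q$ whose connections satisfy $\int_\Sigma d\vartheta=1$, and
trivialize it over each handle. By a partition of unity, choose a connection which is
given by the $1$-form $\delta\lambda$ near each $W'$. Then $\sigma-d\vartheta$ has
compact support in $C$ and integral $0$. After adding to $\vartheta$ a $1$-form with
compact support in $C$, we have
\begin{equation}\label{theta}
d\vartheta=\sigma,\qquad \vartheta \text{ is given by }\delta\lambda
\text{ near each }W'.
\end{equation}

Next, extend the forms $\alpha,\beta$ on each handle by zero, and put
\[
\sigma_j=\sigma-\delta\sum_{\text{handles of type }j}\alpha\wedge\beta .
\]
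Its integral is $1-\delta D=0$. Choose a $1$-form $\gamma_j$ on $\Sigma$ with
\begin{equation}\label{gamma}
\gamma_j=\begin{cases}
\delta(\lambda-\nu)&\text{near each $W'$ of type $j$,}\\
\delta\lambda&\text{near each $W'$ of another type.}
\end{cases}
\end{equation}
Then $\sigma_j-d\gamma_j$ has compact support in $C$ and integral $0$. So we can correct
$\gamma_j$ inside $C$, keeping (\ref{gamma}), to get $d\gamma_j=\sigma_j$.

Define a $1$-form on $E$ by
\[
B=\sum_{j>p}h_j\gamma_j+\sqrt\delta\,\sum_{j>p}\ \sum_{\text{handles of type }j}
(b_j\alpha+a_j\beta).
\]
In the last sum, $a_j$ and $b_j$ are regarded as functions on the part of $E$ over the
handle, using the chosen trivialization. The form $B$ is smooth on $E$ because $\alpha$
and $\beta$ are supported inside the handle. Put
\[
\tau=\tau_0+dB .
\]
Property (1) is clear, and (2) follows from Lemma~\ref{chern}.

We check (3). Near a handle $W'$ of type $j$, (\ref{theta}) and (\ref{gamma}) give
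\[
\tau=\omega_F+d\Big(\delta\big(H+\textstyle\sum_i h_i\big)\lambda-\delta h_j\nu
+\sqrt\delta\,(b_j\alpha+a_j\beta)\Big).
\]
This is the local piece (\ref{local}), so its curvature is positive.

Over $C$, all the forms $\alpha$ and $\beta$ vanish. In a local trivialization of $Q$,
let $\vartheta_0$ be the connection form. Then
$\tau=\omega_F+d(H\vartheta_0+\sum h_j\gamma_j)$, and $d\vartheta_0=d\gamma_j=\sigma$.
The functions $H$ and $h_j$ depend only on $x$, so they Poisson commute. By
Lemma~\ref{curv},
\[
R(\tau)=\Big(H+\sum_{j>p}h_j\Big)\sigma=\Psi\sigma>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to meet requirement $\mathbf{3.}$ We take a fiber product over the sheets of
a covering. This increases the curvature and lowers the genus of the base at the same
time.

\begin{proof}
Let $E\to\Sigma$ and $\tau$ be as in Lemma~\ref{glue}. Let $\Sigma_2$ be a closed
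oriented surface of genus $2$, with an area form $\sigma_2$ of total area $1$. Every
closed oriented surface of genus at least $2$ covers $\Sigma_2$. So there is an
orientation preserving covering $q:\Sigma\to\Sigma_2$. Since $E$ is compact, there is
$c>0$ with
\[
R(\tau)\geq c\,q^*\sigma_2 .
\]
Let $S$ be a disjoint union of copies of $\Sigma$, each carrying a copy of $(E,\tau)$.
We still write $E\to S$ and $q:S\to\Sigma_2$. Take so many copies that the number $k$
of sheets of $q$ satisfies $kc>2$.

Define $\pi:M\to\Sigma_2$ to be the bundle with fibers
\[
M_y=\prod_{s\in q^{-1}(y)}E_s .
\]
Explicitly, let $U\subset\Sigma_2$ be a small disc, with sheets $U_1,\dots,U_k$. Then
$M|_U$ is the fiber product over $U$ of the bundles $E|_{U_i}$. The manifold $M$ is
closed and connected. Its fiber is $F^k$, and its dimension is $2(kN+1)$.

On $M|_U$, let $\tau_M$ be the sum of the pullbacks of $\tau$ from the $k$ factors. The
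sum does not depend on the order of the sheets, so $\tau_M$ is a closed form defined on
all of $M$. Put
\[
\omega=\tau_M-2\pi^*\sigma_2 .
\]

\emph{The form $\omega$ is symplectic.} On $U\times F^k$ we have
$\tau_M=\omega_{F^k}+d(A^{(1)}+\dots+A^{(k)})$, where the coefficients of $A^{(i)}$ are
functions on the $i$-th factor. Functions on different factors Poisson commute. By
Lemma~\ref{curv}, $R(\tau_M)$ is the sum of the curvatures of the $k$ factors. By
(\ref{shift}),
\[
R(\omega)\geq(kc-2)\,\sigma_2>0 ,
\]
and Lemma~\ref{positive} applies.

\emph{The form $\omega$ is monotone.} Let $V_M$ be the vertical tangent bundle of $M$.
Choose a finite covering $\widetilde\Sigma\to\Sigma_2$ over which $q$ becomes trivial,
and let $\widetilde M$ be the pullback of $M$. The $k$ projections
$\mathrm{pr}_i:\widetilde M\to E$ are then globally defined. On $\widetilde M$, the form
$\tau_M$ becomes $\sum\mathrm{pr}_i^*\tau$, and $V_M$ becomes
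$\bigoplus\mathrm{pr}_i^*V$. By Lemma~\ref{glue}(2), the classes $[\tau_M]$ and
$c_1(V_M)$ have the same pullback to $\widetilde M$. A finite covering is injective on
real cohomology, so they are equal. By Lemma~\ref{positive},
\[
c_1(M,\omega)=c_1(V_M)+\pi^*c_1(T\Sigma_2)=[\tau_M]-2[\pi^*\sigma_2]=[\omega].
\]

\emph{The actions.} The torus $T$ acts diagonally on the fibers of $M$. This action is
effective. By Lemma~\ref{glue}(1) and Lemma~\ref{curv}, it is Hamiltonian for $\omega$,
and its moment map is the sum of $(x_1,\dots,x_p)$ over the $k$ factors.

Each point $v_i$ is fixed by the structure group of $E$, so it defines a section of $E$.
Let $Z_i\subset M$ be the set of points all of whose $k$ coordinates lie on this
section. Then $Z_i$ is a section of $\pi$, and hence a surface of genus $2$.

Consider the circle of Lemma~\ref{actions}(1). The stabilizer of a point of $M$ is the
intersection of the stabilizers of its $k$ coordinates, so the action is semi-free. The
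moment map is minimal exactly when it is minimal on each factor. So the minimum is
$Z_1$.

Consider the torus $T'$. Its moment polytope for $M$ is $k$ times its moment polytope
for $F$. A point of $M$ lies over a vertex exactly when all $k$ of its coordinates lie
over the corresponding vertex for $F$. By Lemma~\ref{actions}(2), the extremal
components are $Z_1,\dots,Z_p$. This proves the theorem for $g=2$ and $n=n_r$, where
$n_r=kN+1$.

\emph{Other values of $g$ and $n$.} For $g\geq 2$, pull $M$ back by a covering
$\Sigma_g\to\Sigma_2$ of degree $g-1$. The result $M_g$ is a connected covering of $M$,
so it is monotone. The actions are along the fibers, so they lift with the same
stabilizers and with the pulled back moment maps. Each $Z_i$ is replaced by a section
over $\Sigma_g$.

To raise $n$ by one, multiply by a sphere of area $2$, which is monotone. Let the circle
in (1) rotate the sphere with speed one. The product action is semi-free, and its
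minimum is the old minimum times a point. Let $T'$ rotate the sphere through any
nontrivial character. The new moment polytope is the Minkowski sum of the old one and a
segment. A vertex of this sum is in a unique way the sum of points of the two summands,
and these points are vertices. So each new extremal component is an old one times a
point. Repeating this step gives all $n\geq n_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take the manifolds just constructed for $r=1$, with the circle $T'$. The manifold for
genus $g$ is a bundle over $\Sigma_g$ with simply connected fiber. So its fundamental
group is $\pi_1(\Sigma_g)$, its first Betti number is $2g$, and it is not homotopy
equivalent to a Fano variety. By \cite{F}, its Todd genus equals that of its minimum,
which is $1-g$. This distinguishes the complex cobordism classes. Finally, it is a
$(g-1)$-fold symplectic covering of the manifold for genus $2$, so its volume is
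proportional to $g-1$.
\end{proof}

\end{document}
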